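\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The complexity of nilsystems]{A short proof of the Host--Kra--Maass theorem on the complexity of nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host, Kra and Maass proved that the topological complexity of a minimal nilsystem of step exactly $s$ is of order $n^p$, for an explicit integer $p\ge s-1$. We give a short, self-contained proof of their full theorem. The exponent $p$ comes from an exact volume identity, obtained by viewing a Jordan block as the shift on polynomials. The inequality $p\ge s-1$ comes from the multiplicativity of the $s$-fold commutator. No structure theory of nilmanifolds is used.
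\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $G$ be a Lie group, not necessarily connected, with identity component $G_0$ and Lie algebra $\g$. Write $[a,b]=aba^{-1}b^{-1}$, $G_1=G$ and $G_{j+1}=[G,G_j]$. Suppose that $G_{s+1}=\{1\}$, that $\Gamma$ is a discrete cocompact subgroup, and that $\tau\in G$. The manifold $X=G/\Gamma$ with the map $Tx=\tau x$ is called an \emph{$s$-step nilsystem}. Put
\[
N_g=\Ad_g-I\in\End(\g),\qquad d=\dim X,\qquad
p=\sum_{\ell=1}^{s-1}\rank N_\tau^{\ell}.
\]
The integer $p$ is the \emph{total commutator dimension}.

Given a distance $\sigma$ on $X$, the \emph{Bowen balls} are the open balls of the distance $\sigma_n(x,y)=\max_{0\le k<n}\sigma(T^kx,T^ky)$. The \emph{complexity} $S_\sigma(\eps,n)$ is the least number of such balls of radius $\eps$ that cover $X$.

\begin{theorem*}[Host--Kra--Maass \cite{HKM}]
Let $s\ge2$, and let $(X,T)$ be a minimal $s$-step nilsystem that is not an $(s-1)$-step nilsystem.
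\begin{enumerate}
\item[(i)] There are a distance $\rho$ defining the topology of $X$ and constants $C,C',\eps_0>0$ such that
\[
C\eps^{-d}n^p\le S_\rho(\eps,n)\le C'\eps^{-d}n^p
\qquad(0<\eps\le\eps_0,\ n\ge1).
\]
\item[(ii)] We have $p\ge s-1$.
\item[(iii)] For every distance $\sigma$ defining the topology of $X$ and every sufficiently small $\eps>0$, there are $C(\eps),C'(\eps)>0$ such that
\[
C(\eps)n^p\le S_\sigma(\eps,n)\le C'(\eps)n^p\qquad(n\ge1),
\]
and $C(\eps)\to\infty$ as $\eps\to0$.
\end{enumerate}
\end{theorem*}

\subsection*{Earlier proofs}
A polynomial upper bound, without the exact exponent, was obtained by Dong, Donoso, Maass, Shao and Ye \cite{DDMSY}. The proof of the theorem in \cite{HKM} has three substantial parts (we use the numbering of the arXiv preprint).
\begin{itemize}
\item Bowen balls are lifted to $G$ by an induction on $s$ that uses polynomial sequences in groups (Section~4.4).
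\item Their volume is estimated by a double induction on inequalities with binomial coefficients (Appendix~B).
\item Part (ii) is proved by passing to the quotient nilsystems defined by the groups $G/G_{\ell+2}$ (Lemmas~4.4 and~5.1). This uses Pontryagin duality and Mal'cev's theory: the groups $G_j$ and $G_j\Gamma$ are closed, and $\Gamma\cap G_j$ is cocompact in $G_j$.
\end{itemize}

Kanigowski, Vinhage and Wei \cite[Section~3]{KVW} treat the first two parts more simply, for quasi-unipotent flows on quotients of connected groups. They lift Bowen balls using the injectivity radius. They then expand the adjoint flow in a Jordan basis, and compare the supremum of each resulting polynomial with its coefficients by rescaling time. Their method is extended to higher rank actions in \cite{KKVW}, and their volume estimate is applied to $S$-arithmetic quotients in \cite{Im}. These results do not include (ii). The simplest earlier route to the full theorem that we know is therefore to adapt \cite{KVW} to discrete time and disconnected groups, and to take (ii) from \cite{HKM}.

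\subsection*{What is new}
The theorem is not new. Our contribution is a simpler argument for each of the two steps of that route that are not routine.

\emph{The volume estimate becomes an identity} (Lemma~\ref{lem:vol}). We identify $\g$ itself with a space of polynomials on which $\Ad_\tau$ is the shift. For the supremum norm, the linear Bowen ball at time $n$ is then exactly the image of the unit ball under a diagonal map of determinant $n^{-p}$. The rescaling of time is the one in \cite{KVW}. But we compute no matrix powers, estimate no coefficients, and need no comparison of integer times with real times.

\emph{Part (ii) is proved without Mal'cev's theory} (Section~\ref{sec:rank}). We keep from \cite{HKM} the idea of playing the discreteness of $\Gamma$ against the connectedness of $G_0$, but we apply it to a single map, the $s$-fold commutator. The only arithmetic input is then the obvious fact that commutators of elements of $\Gamma$ lie in $\Gamma$. We need no quotient nilsystems, duality or simply connected cover, and no topological information about the groups $G_j$.

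The passage from volumes to covering numbers in Section~\ref{sec:count} is the classical one, which goes back to Bowen \cite{Bo}. Beyond the Jordan normal form, we use only first facts about Lie groups and Riemannian metrics.

\subsection*{A preliminary remark}
The map $h\mapsto[g,h]$ fixes $1$ and has differential $N_g$ there. By the chain rule,
\begin{equation}\label{eq:chain}
h\mapsto[g_1,[g_2,\dots,[g_j,h]\dots]]
\quad\text{has differential}\quad N_{g_1}\cdots N_{g_j}\quad\text{at }1.
\end{equation}
Since $G_{s+1}=\{1\}$, it follows that
\begin{equation}\label{eq:nil}
N_{g_1}\cdots N_{g_s}=0\qquad\text{for all }g_1,\dots,g_s\in G.
\end{equation}
In particular $A:=\Ad_\tau$ is unipotent, and $p=\sum_{\ell\ge1}\rank(A-I)^\ell$.

\section{An exact volume formula}

Let $\vol$ be a Lebesgue measure on $\g$.

\begin{lemma}\label{lem:vol}
There is a norm on $\g$ for which the sets
\[
W_n=\{\xi\in\g:\ \|A^k\xi\|<1\text{ for }0\le k<n\}
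\]
satisfy $\vol(W_n)=n^{-p}\vol(W_1)$ for every $n\ge1$.
\end{lemma}

\begin{proof}
On the real polynomials of degree less than $r$, the shift $f(t)\mapsto f(t+1)$ is a single unipotent Jordan block, because $f(t)\mapsto f(t+1)-f(t)$ kills constants and lowers every positive degree by exactly one. Let $r_1,\dots,r_m$ be the sizes of the Jordan blocks of $A$. We may then identify $\g$ with the space of tuples $f=(f_1,\dots,f_m)$ of polynomials with $\deg f_i<r_i$, in such a way that $(Af)(t)=f(t+1)$. Adding up the ranks block by block gives
\[
p=\sum_{i=1}^m\bigl((r_i-1)+\dots+1+0\bigr).
\]
Put $\|f\|=\max_i\max_{0\le t\le1}|f_i(t)|$. Then $f\in W_n$ if and only if every $|f_i|$ is less than $1$ on $[0,n]$. So the linear map $f(t)\mapsto f(nt)$ takes $W_n$ onto $W_1$. This map multiplies each monomial $t^j$ by $n^j$, so its determinant is $n^p$.
\end{proof}

We use this norm from now on. Its open unit ball is $W_1$.

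\section{Counting Bowen balls: proof of (i)}\label{sec:count}

Give $G$ a right-invariant Riemannian metric. It descends to $X$. Let $\mu$ be the Riemannian volume on $X$, and let $\rho$ be the Riemannian distance truncated at $1$, so that different components are at distance $1$. Write $B_n(x,\eps)$ for the Bowen balls of $\rho$. For $x\in X$ and $\xi\in\g$ put $\phi_x(\xi)=\exp(\xi)x$. Since $\tau\exp(\xi)\tau^{-1}=\exp(A\xi)$, we have
\begin{equation}\label{eq:equiv}
T\phi_x(\xi)=\phi_{Tx}(A\xi).
\end{equation}

The maps $\phi_x$ are charts of uniform size: there are $0<r\le1\le K$ such that, for every $x\in X$,
\begin{enumerate}
\item[(a)] $\phi_x$ is injective on $rW_1$;
\item[(b)] $\phi_x(K^{-1}\eps W_1)\subset B_1(x,\eps)\subset\phi_x(K\eps W_1)$ for $0<\eps\le r/K$;
\item[(c)] $K^{-1}\vol(E)\le\mu(\phi_x(E))\le K\vol(E)$ for open $E\subset rW_1$.
\end{enumerate}
Indeed, each map $g\mapsto gx$ is a Riemannian covering $G\to X$. So it takes the ball of radius $\eps\le1$ about $1$ onto $B_1(x,\eps)$, and it preserves volume wherever it is injective. It is injective on a neighbourhood of $1$ independent of $x$. To see this, write $x=h\Gamma$ with $h$ in a fixed compact set; then $gx=g'x$ means $h^{-1}g^{-1}g'h\in\Gamma$, which forces $g=g'$ when $g$ and $g'$ are close to $1$. Thus (a)--(c) reduce to the same statements for the single map $\exp\colon\g\to G$. These hold because $\exp$ is a local diffeomorphism at $0$.

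Put $\eps_0=r/\bigl(K(1+\|A\|)\bigr)$, where $\|A\|$ is the operator norm.

\begin{lemma}\label{lem:bowen}
For all $x\in X$, $n\ge1$ and $0<\eps\le\eps_0$,
\[
\phi_x(K^{-1}\eps W_n)\subset B_n(x,\eps)\subset\phi_x(K\eps W_n).
\]
\end{lemma}

\begin{proof}
The first inclusion follows from \eqref{eq:equiv} and (b). For the second, let $y\in B_n(x,\eps)$. By (b), for $0\le k<n$ we can write $T^ky=\phi_{T^kx}(\xi_k)$ with $\|\xi_k\|<K\eps$. For $k<n-1$, both $A\xi_k$ and $\xi_{k+1}$ lie in $rW_1$, and $\phi_{T^{k+1}x}$ sends both to $T^{k+1}y$. By (a) they are equal. Hence $\xi_k=A^k\xi_0$ for all $k<n$, and so $\xi_0\in K\eps W_n$.
\end{proof}

Lemmas~\ref{lem:vol} and~\ref{lem:bowen}, together with (c), give
\[
a\,\eps^dn^{-p}\le\mu(B_n(x,\eps))\le b\,\eps^dn^{-p}
\qquad(x\in X,\ n\ge1,\ 0<\eps\le\eps_0),
\]
where $a=K^{-d-1}\vol(W_1)$ and $b=K^{d+1}\vol(W_1)$. So a cover of $X$ by balls $B_n(x,\eps)$ has at least $b^{-1}\mu(X)\eps^{-d}n^p$ members.

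Conversely, take a set of points at mutual $\rho_n$-distance at least $\eps$. The balls $B_n(x,\eps/2)$ about these points are disjoint, so the set has at most $2^da^{-1}\mu(X)\eps^{-d}n^p$ elements. If the set is maximal, the balls $B_n(x,\eps)$ about its points cover $X$. This proves (i). \qed

\section{The size of the exponent: proof of (ii)}\label{sec:rank}

Since $p\ge\rank N_\tau$, it suffices to prove the following.

\begin{proposition}\label{prop:rank}
Under the hypotheses of the theorem, $\rank N_\tau\ge s-1$.
\end{proposition}

The subgroup $H$ generated by $G_0$ and $\tau$ is open. Its orbits in $X$ are therefore open, hence also closed, and they are $T$-invariant. By minimality there is only one orbit, so $X=H/(H\cap\Gamma)$. Replacing $G$ by $H$ changes neither $\g$ nor $N_\tau$, so we may assume that \emph{$G$ is generated by $G_0$ and $\tau$}. As $(X,T)$ is not an $(s-1)$-step nilsystem, we still have $G_s\ne\{1\}$.

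Consider the smooth map $c\colon G^s\to G$ given by
\[
c(g_1,\dots,g_s)=[g_1,[g_2,\dots,[g_{s-1},g_s]\dots]].
\]
We recall why \emph{$c$ is a homomorphism in each variable, and its values generate $G_s$}. Conjugation acts trivially on $G_{j+1}/G_{j+2}$, and
\[
[g,uv]=[g,u]\cdot u[g,v]u^{-1},\qquad [gh,u]=g[h,u]g^{-1}\cdot[g,u].
\]
So the commutator induces a map $G\times G_j/G_{j+1}\to G_{j+1}/G_{j+2}$ that is a homomorphism in each variable and whose values generate the target. Composing these maps for $j=1,\dots,s-1$ gives $c$.

In particular $c\not\equiv1$. Also, since $[h,g]=[g,h]^{-1}$, exchanging the last two variables replaces $c$ by its inverse.

\begin{lemma}\label{lem:slot}
For each $i\in\{1,\dots,s\}$ there is a tuple $(g_1,\dots,g_s)$ with $g_i=\tau$ and $c(g_1,\dots,g_s)\ne1$.
\end{lemma}

\begin{proof}
For $u\in G^{s-1}$, let $c_u\colon G\to G$ be $c$ as a function of its $i$th variable, the other variables being given by $u$. Let $L(u)\in\End(\g)$ be the differential of the homomorphism $c_u$ at $1$. Then $L$ is continuous. It is additive in each of its $s-1$ variables, because $c$ is multiplicative in each variable and the differential of the group law at $(1,1)$ is addition.

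Suppose that $c_u(\tau)=1$ for all $u$. First let $u\in\Gamma^{s-1}$. Then
\[
c_u(\tau^k\gamma)=c_u(\gamma)\in\Gamma\qquad(k\in\mathbb Z,\ \gamma\in\Gamma).
\]
By minimality the elements $\tau^k\gamma$ are dense in $G$. So $c_u$ maps all of $G$ into the closed discrete set $\Gamma$, and $L(u)=0$.

Now a continuous homomorphism from $G$ to $(\End(\g),+)$ that vanishes on $\Gamma$ is zero: it factors through $X$, so its image is a compact subgroup of a vector space. Applying this to each variable of $L$ in turn, we get $L(u)=0$ for all $u\in G^{s-1}$. Thus every $c_u$ is trivial on $G_0$ as well as at $\tau$, and hence on $G$. This contradicts $c\not\equiv1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Fix $i\in\{1,\dots,s-1\}$ and take a tuple as in Lemma~\ref{lem:slot}. Since $c$ is a homomorphism in each variable, we may take all its entries in the generating set $G_0\cup\{\tau\}$. We may also assume that $g_s\in G_0$. Indeed, if $g_s=\tau$, then $g_{s-1}\ne\tau$ because $[\tau,\tau]=1$. In that case $g_{s-1}\in G_0$ and $i<s-1$, and we exchange the last two entries.

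The homomorphism $c(g_1,\dots,g_{s-1},\cdot)$ is now nontrivial on $G_0$, so its differential is nonzero. By \eqref{eq:chain}, there is $\xi\in\g$ with $N_{g_1}\cdots N_{g_{s-1}}\xi\ne0$. Put
\[
P_i=N_{g_1}\cdots N_{g_{i-1}},\qquad
v_i=N_\tau N_{g_{i+1}}\cdots N_{g_{s-1}}\xi,
\]
where empty products are the identity.

Doing this for every $i$, we obtain vectors $v_1,\dots,v_{s-1}$ in the range of $N_\tau$ with $P_iv_i\ne0$. If $j<i$, the expression $P_iv_j$ contains $(i-1)+(s-j)\ge s$ factors of the form $N_g$, so it vanishes by \eqref{eq:nil}. Hence no $v_i$ lies in the span of $v_1,\dots,v_{i-1}$, and the $s-1$ vectors are linearly independent.
\end{proof}

\section{Arbitrary distances: proof of (iii)}

Since $X$ is compact, $\sigma$ and $\rho$ are uniformly equivalent. So for each $\eps>0$ there is $\delta(\eps)\in(0,\eps_0]$ such that $\rho(x,y)<\delta(\eps)$ implies $\sigma(x,y)<\eps$. Likewise,
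\[
\omega(\eps):=\eps+\sup\{\rho(x,y):\sigma(x,y)<\eps\}
\]
tends to $0$ with $\eps$. Comparing Bowen balls gives
\[
S_\rho(\omega(\eps),n)\le S_\sigma(\eps,n)\le S_\rho(\delta(\eps),n)\qquad(n\ge1).
\]
Once $\omega(\eps)\le\eps_0$, part (i) gives the required bounds with $C(\eps)=C\omega(\eps)^{-d}$ and $C'(\eps)=C'\delta(\eps)^{-d}$. Finally $C(\eps)\to\infty$ as $\eps\to0$, because $d\ge\rank N_\tau\ge1$ by Proposition~\ref{prop:rank}. This completes the proof of the theorem. \qed

\end{document}
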